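# Fault-Tolerant Bounded Flow Preservers: Quadratic Time and General Capacities

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $G$ be a directed graph with $n$ vertices, $m$ edges and a source $s$. A $(\lambda,k)$-fault-tolerant bounded-flow-preserver ($(\lambda,k)$-FT-BFP) is a subgraph that, after any $k$ edge failures, retains the max-flow from $s$ to every vertex up to the threshold $\lambda$. For unit capacities, Bansal, Choudhary, Dhanoa and Wardhan compute such a subgraph with the optimal $\lambda2^kn$ edges in $O(\lambda2^kmn)$ time. We strengthen their theorem in two ways:

1. We compute a $(\lambda,k)$-FT-BFP with at most $\lambda2^kn$ edges in deterministic $O(m+\lambda^24^kn^2)$ time. For constant $\lambda$ and $k$, the time on dense graphs drops from $O(n^3)$ to $O(n^2)$, which is linear in the input size.

2. We extend the size bound to failures of whole capacitated edges and of vertices. Here $2\lambda n$ edges suffice for one failure, which is optimal, and $O(n\lambda\log^{k-1}\lambda)$ edges suffice for any constant $k$. The earlier theorem gives only $\lambda2^{k\lambda}n$.

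## 1 Introduction

This paper concerns sparse subgraphs of a directed graph that retain small flow values from a fixed source under failures.

**Definition 1.** Let $G=(V,E)$ be a directed graph with source $s$. A spanning subgraph $H$ is a *$(\lambda,k)$-FT-BFP* of $G$ if, for every set $F$ of at most $k$ edges and every $t\ne s$,
$$\min\{\lambda,\ \text{max-flow}(s,t,H\setminus F)\}=\min\{\lambda,\ \text{max-flow}(s,t,G\setminus F)\}.$$

When $\lambda=1$, this is the $k$-fault-tolerant reachability subgraph ($k$-FTRS) of Baswana, Choudhary and Roditty [3], who compute one with $2^kn$ edges in $O(2^kmn)$ time. Lokshtanov et al. [11] observed that this gives $2^{k+\lambda}n$ edges for general $\lambda$. Bansal et al. [2] obtained $\lambda2^kn$ edges in $O(\lambda2^kmn)$ time. They also proved a lower bound of $\Omega(\min\{\lambda2^kn,n^2\})$ edges.

Two limitations remain. First, these algorithms compute flows in the whole graph once per vertex. Hoppenworth, Saranurak and Wang [8] point out the resulting $\Omega(mn)$ construction time and ask for near-linear time. Second, the size bound charges for every unit of lost capacity. If $k$ edges of capacity $U$ may fail, it becomes $\lambda2^{kU}n$. This leads to the following question:

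*Can an FT-BFP of optimal size be computed in $o(mn)$ time? And does a size bound near-linear in $\lambda$ survive when a single failure can destroy many units of flow?*

Our first result keeps the optimal size and replaces the factor $m$ in the running time by the bound on the output size.

**Theorem 2.** *There is a deterministic algorithm that, given a unit-capacity directed multigraph with $n$ vertices and $m$ edges and integers $\lambda,k\ge1$, computes in $O(m+\lambda^24^kn^2)$ time a $(\lambda,k)$-FT-BFP in which every vertex has in-degree at most $\lambda2^k$.*

A graph with $m\le\lambda2^kn$ already meets the bound on the number of edges. For any other simple graph, Theorem 2 improves the time bound of [2] by a factor of $m/(\lambda2^kn)$. In particular, it computes a $k$-FTRS with $2^kn$ edges in $O(m+4^kn^2)$ time.

Our second result generalizes the size bound.

**Theorem 3.** *Let $G$ have integer capacities in $\{1,\dots,U\}$, and suppose a failed edge loses all its capacity. Let $\lambda,k\ge1$, and let $\ell\ge0$ be the least integer with $2^{\ell+1}\ge\min\{U,\lambda\}$. Then $G$ has a $(\lambda,k)$-FT-BFP in which every vertex has in-degree at most*
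$$\lambda\,2^k\binom{k-1+\ell}{\ell}.$$
*If $F$ may also contain vertices other than $s$ and $t$, the bound holds with $U$ replaced by $\lambda$. The subgraph can be computed in time polynomial in $\lambda$ and $(m+n)^k$.*

For $k=1$, and also for $U\le2$, the bound is exactly $\lambda2^k$ and matches the lower bound of [2]. For constant $k$ it is within a factor $O(\log^{k-1}\lambda)$ of that value. It never exceeds $\lambda^24^k$.

We do not obtain near-linear time on sparse graphs, and we do not know whether the binomial factor in Theorem 3 is necessary.

### 1.1 Existing Works

For $\lambda=k=1$, a linear-time construction follows from divergent spanning trees [7]. For $\lambda=1$ and $k=2$, Lee and Fan [10] recently computed a 2-FTRS with $6n$ edges as a subroutine for strong connectivity preservers. Their algorithm is algebraic and Monte Carlo. Its time bound is $\widetilde O(n^{(\omega+3)/2+\varepsilon})$, which exceeds $n^{5/2}$ even if $\omega=2$. For that subroutine, Theorem 2 gives $4n$ edges in deterministic $O(n^2)$ time. We know of no earlier $o(mn)$ construction for other values of $\lambda,k\ge1$.

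Parter and Petruschka [13] study bounded flow preservers when a color class of edges fails. Anand, Saranurak and Wang [1] use the $k$-FTRS as a preprocessing step in their strong connectivity oracle.

Our proofs build on several known ideas.

- Advancing to a farthest min-cut and doubling it once per failure is the method of [3] and [2]. Our Lemma 6 plays the role of their locality lemmas.
- Preservers for $k=0$ are the *flames* of Lovász [12]. Joó [9] showed that flames can be grown one edge at a time, and Lemma 9 is a fast implementation of such a process.
- The nesting of extremal min-cuts is standard; see Gabow [6] and Baswana, Gupta and Knollmann [4].
- Section 4 combines path truncation, in the spirit of Pym's linkage theorem [15], with a Kraft-type potential.

The new step in Theorem 2 is to process together all destinations that share a farthest min-cut, in an order that makes the rest of the relevant graph sparse.

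## 2 Preliminaries

Graphs may have parallel edges, and loops are discarded. Capacities are one until Section 4. We use the following notation.

- $E_G(X,Y)$: the edges from $X$ to $Y$. We write $\delta_G(A)=E_G(A,V\setminus A)$.
- $\deg_G(v)$: the number of edges entering $v$.
- $G[A]$: the subgraph induced by $A$.
- $b:V\to\mathbb Z_{\ge0}$: a *supply*. We write $b(W)=\sum_{v\in W}b(v)$ and $|b|=b(V)$. The unit supply at $v$ is $\mathbf 1_v$.
- $\mathrm{flow}(b,t,G)$: the maximum number of edge-disjoint paths ending at $t$, of which at most $b(v)$ start at each $v$. The supply at $t$ gives $b(t)$ paths of length zero.
- $\rho_G(W)$: the cut value $b(W)+|E_G(V\setminus W,W)|$.
- $b_B$: the supply *induced* on $B\subseteq V$, given by $b_B(x)=b(x)+|E_G(V\setminus B,\{x\})|$ for $x\in B$. A vertex with $b_B(x)>0$ is an *entry* of $B$.

Note that $|b_B|=\rho_G(B)$, and that a set $W\subseteq B$ has the same cut value in $(G[B],b_B)$ as in $(G,b)$. Also, for $Z\subseteq B$,
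$$\rho_G(B\setminus Z)=\rho_G(B)-b_B(Z)+|E_G(Z,B\setminus Z)|.\tag{1}$$

A set is *tight for $t$* if it minimizes $\rho_G$ among the sets containing $t$. Since $\rho_G$ is submodular, tight sets for $t$ are closed under intersection. The smallest one, denoted $B_G(t)$, is the sink side of the *farthest min-cut*.

**Property 4** ([5]). *We have $\mathrm{flow}(b,t,G)=\min_{W\ni t}\rho_G(W)$. Given any max-flow to $t$, a set $W\ni t$ is tight if and only if it has no unused supply and no residual arc enters it. Hence the flow paths use every edge entering a tight set and never leave that set. Moreover, $B_G(t)$ is the set of vertices that reach $t$ in the residual graph.*

Let $I$ be a set of edges leaving $A$, not necessarily edges of $H$. We call $I$ *linked in $(H,b,A)$* if $H[A]$ has edge-disjoint paths, one ending at the tail of each edge of $I$, of which at most $b(v)$ start at each $v$. Linked sets are the independent sets of a matroid, so they have the following exchange property.

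**Property 5** ([14]). *If $I$ and $J$ are linked in $(H,b,A)$ and $|J|>|I|$, then $I+g$ is linked for some $g\in J\setminus I$.*

A spanning subgraph $H$ is a *$k$-preserver of $(G,b)$* if $\mathrm{flow}(b,t,H\setminus F)=\mathrm{flow}(b,t,G\setminus F)$ for all $t$ and all sets $F$ of at most $k$ edges. This relation is transitive. A $(\lambda,k)$-FT-BFP is exactly a $k$-preserver of $(G,\lambda\mathbf 1_s)$.

## 3 Construction in $O(m+\lambda^24^kn^2)$ Time

We prove Theorem 2 in this section. We first show that one failure can be traded for a doubling of the supply, for a whole group of destinations at once. We then find the groups using searches in sparse graphs only.

### 3.1 Witnesses for Flow Preservers

Let $H$ be a spanning subgraph of $G$. A *$k$-witness against $H$ in $(G,b)$* is a triple $(A,F,e)$ such that:

- $F\subseteq\delta_H(A)$ and $|F|\le k$;
- $e\in\delta_G(A)$ is not an edge of $H$;
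- $(\delta_H(A)\setminus F)+e$ is linked in $(H,b,A)$.

**Lemma 6.** *$H$ is a $k$-preserver of $(G,b)$ if and only if there is no $k$-witness against it. Moreover, if $(A,F,e)$ is a witness and $v$ is the head of $e$, then adding $e$ to $H\setminus F$ increases the max-flow to $v$.*

*Proof.* Suppose $\mathrm{flow}(b,t,H\setminus F)<\mathrm{flow}(b,t,G\setminus F)$ with $|F|\le k$. Take a max-flow to $t$ in $H\setminus F$. Let $A$ be the set of vertices reachable from unused supply in its residual graph. Then $V\setminus A$ is tight for $t$ in $H\setminus F$. Since $G\setminus F$ has a larger flow, it has an edge $e\notin H$ leaving $A$.

The flow links $\delta_H(A)\setminus F$ inside $A$. Augmenting along a residual path to the tail of $e$ links $e$ as well. Thus $(A,F\cap\delta_H(A),e)$ is a $k$-witness.

Conversely, let $(A,F,e)$ be a witness with $e=(u,v)$, and work in $H'=H\setminus F$. Suppose a tight set $W$ for $v$ contains $u$, and put $Z=W\cap A$. Every linking path that ends in $Z$ either starts in $Z$ or enters it from $A\setminus Z$. Therefore
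$$b_W(Z)\ \ge\ b(Z)+|E_{H'}(A\setminus Z,Z)|\ \ge\ |E_{H'}(Z,V\setminus A)|+1\ >\ |E_{H'}(Z,W\setminus Z)|.$$
By (1), $\rho_{H'}(W\setminus Z)<\rho_{H'}(W)$. This is impossible, as $v\in W\setminus Z$. Hence $e$ enters every tight set for $v$, and adding it increases the max-flow to $v$. ∎

A witness remains a witness when the supply grows. So a $k$-preserver for a supply $b$ is also one for every supply $b'\le b$.

### 3.2 Trading a Failure for a Doubled Supply

Call a set $B$ *rigid for $v$* if it is tight for $v$ and every tight set for $v$ contains all entries of $B$. The set $B_G(v)$ is clearly rigid.

**Lemma 7.** *Let $k\ge1$, and let $B$ be rigid in $(G,b)$ for every vertex of a set $Q\subseteq B$. Let $H$ be obtained from $G$ by deleting edges of $G[B]$ with heads in $Q$. If $H[B]$ is a $(k-1)$-preserver of $(G[B],2b_B)$, then $H$ is a $k$-preserver of $(G,b)$.*

*Proof.* Suppose $(A,F,e)$ is a $k$-witness against $H$, with $e=(u,v)$. Then $u\in B$ and $v\in Q$. Put
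$$A'=A\cap B,\qquad F'=F\cap\delta_{H[B]}(A'),\qquad I=(\delta_{H[B]}(A')\setminus F')+e.$$
For each edge of $I$, keep the longest suffix of its linking path that lies in $B$. These suffixes show that $I$ is linked in $(H[B],b_B,A')$. Hence $1\le|I|\le b_B(A')$, and $A'$ contains an entry $h$ of $B$.

Every tight set for $v$ contains $h$, so
$$\mathrm{flow}(b_B+\mathbf 1_h,v,G[B])=|b_B|+1.$$
Since $b_B+\mathbf 1_h\le2b_B$, the graph $H[B]$ has a flow of the same value. This flow uses all of the supply $b_B+\mathbf 1_h$, so $b_B(A')+1$ of its paths start in $A'$. They end at $v\notin A'$. Their first edges leaving $A'$ form a set $J\subseteq\delta_{H[B]}(A')$ with $|J|>|I|$.

Both $I$ and $J$ are linked in $(H[B],2b_B,A')$. By Property 5, $I+g$ is linked there for some $g\in J\setminus I\subseteq F'$. Then $(A',F'-g,e)$ is a $(k-1)$-witness against $H[B]$ in $(G[B],2b_B)$, a contradiction. ∎

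Our algorithm groups the destinations first and deletes edges afterwards. Deletions can shrink the sets $B_G(v)$. The next lemma shows that rigidity nevertheless survives.

**Lemma 8.** *Let $G'$ be a $1$-preserver of $(G,b)$. Every set $B\subseteq B_G(v)$ that is tight for $v$ in $G'$ is rigid for $v$ in $G'$.*

*Proof.* Put $C=B_G(v)$. Tight sets and induced supplies refer to $v$ and $G'$ unless stated otherwise. The max-flow to $v$ is the same in $G$ and $G'$. So $C$ is tight, and $G'$ contains every edge of $G$ that enters $C$.

We first show that $C$ is rigid. Suppose a tight set $T$ misses an entry of $C$, and put $Y=C\setminus T$. The set $C\setminus Y=C\cap T$ is tight, so (1) gives $|E_{G'}(Y,C\setminus Y)|=b_C(Y)$.

Let $Z\neq\emptyset$ be the set of vertices reachable in $G'[Y]$ from the entries of $C$ that lie in $Y$. Then $b_C(Z)=b_C(Y)$, and $G'$ has no edge from $Z$ to $Y\setminus Z$. By (1), the set $W=C\setminus Z$ is tight. It is a proper subset of $B_G(v)$, so it is not tight in $G$. Hence some edge $e$ of $G$ that is missing from $G'$ enters $W$. This edge does not enter $C$, so its tail is in $Z$.

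Put $A=V\setminus W$ and take a max-flow to $v$ in $G'$. By Property 4 applied to $W$, the set $\delta_{G'}(A)$ is linked in $(G',b,A)$. By Property 4 applied to $C$, every entry of $C$ in $Z$ is reachable within $G'[A]$ from a vertex with $b>0$. So is the tail of $e$, and thus $\{e\}$ is linked. By Property 5, we can extend $\{e\}$ to a linked set containing all but at most one edge of $\delta_{G'}(A)$. This gives a $1$-witness against $G'$, a contradiction.

Now let $B\subseteq C$ be tight. Then $B$ contains all entries of $C$, and $b_B\ge b_C$ on $B$. Since $|b_B|=|b_C|$, the two sets have the same entries. Thus $B$ is rigid. ∎

### 3.3 Computing Flows and Cuts for Many Destinations

Fix $D=\lambda2^k$. An *instance* is a triple $(G,b,Q)$ in which $G$ has at most $n$ vertices, $|b|\le D$, $Q$ is a nonempty vertex set, and every vertex outside $Q$ has in-degree at most $D$.

Each vertex outside $Q$ stores a list of its in-edges. Each $v\in Q$ stores an array giving the number of edges $(u,v)$ for every $u$. Parallel edges are interchangeable, so a subgraph always keeps the first copies.

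**Lemma 9.** *Given an instance $(G,b,Q)$, we can compute in $O((|b|+1)\,Dn\,|Q|)$ time a $0$-preserver $H$ of $(G,b)$, and a max-flow $\phi_v$ in $H$ to each $v\in Q$. The graph $H$ omits only edges with heads in $Q$, and $b(v)+\deg_H(v)\le|b|$ for all $v\in Q$.*

*Proof.* Start with $H$ equal to $G$ without the in-edges of $Q$. For each $v\in Q$, maintain:

- a flow $\phi_v$ to $v$ in $H$ of value $b(v)+\deg_H(v)=\rho_H(\{v\})$, which is therefore maximum;
- the set $R_v$ of vertices reachable from unused supply in the residual graph of $\phi_v$ in $H$, with a search forest.

Repeat the following while there is an edge $(u,v)$ of $G$ outside $H$ with $u\in R_v$. Insert it into $H$. Augment $\phi_v$ along the forest path to $u$ followed by this edge, and recompute $R_v$ from scratch. For every other $v'\in Q$ with $u\in R_{v'}$, resume the search for $R_{v'}$ across the new edge.

The value of $\phi_v$ never exceeds $|b|$, which gives the degree bound. Suppose a $0$-witness with edge $(u,v)$ exists at termination. By Lemma 6, $\phi_v$ has an augmenting path in $H+(u,v)$, and this path must end with $(u,v)$. Then $u\in R_v$, contradicting termination. So $H$ is a $0$-preserver.

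At all times $H$ has at most $Dn$ edges. For a fixed $v$, the augmentations of $\phi_v$ divide the run into at most $|b|+1$ periods. Within a period the residual graph only gains arcs, so maintaining $R_v$ costs $O(Dn)$ in total. When $u$ joins $R_v$, one array lookup tells us whether an unused edge $(u,v)$ exists. If so, we queue $v$ with this candidate, which stays valid until $\phi_v$ is augmented. The time bound follows. ∎

We next group the vertices of $Q$ by their farthest min-cuts in $G$, without searching the dense graph $G$.

**Lemma 10.** *Given the output of Lemma 9, we can compute in $O(Dn|Q|)$ time an ordered partition $Q_1,\dots,Q_r$ of $Q$ with the following property. All $v\in Q_j$ have the same set $B_G(v)=C_j$, and $C_j\cap Q\subseteq Q_1\cup\dots\cup Q_j$.*

*Proof.* For $u\in Q$, let $H_u$ be $H$ together with all in-edges of $u$ in $G$, and let $N(u)=B_{H_u}(u)$. The flow $\phi_u$ is maximum in each of $H\subseteq H_u\subseteq G$. So one backward residual search finds $N(u)$ in $O(Dn)$ time. Equality of the three flow values also gives:

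- (a) $N(u)\subseteq B_G(u)$, since $B_G(u)$ is tight for $u$ in $H_u$.
- (b) $N(u)$ is tight for $u$ in $H$, and it contains the tail of every in-edge of $u$ that is missing from $H$.

Let $\Gamma$ be the digraph on $Q$ with an arc $v\to u$ whenever $u\in N(v)$. Fix $v\in Q$, and let $W$ be the union of the sets $N(u)$ over all $u$ reachable from $v$ in $\Gamma$. Then $W\cap Q$ is exactly the set reachable from $v$. We claim that $W=B_G(v)$.

*First inclusion.* If $u\in B_G(v)$, submodularity gives
$$\rho_G(B_G(u)\cap B_G(v))\le\rho_G(B_G(u))+\rho_G(B_G(v))-\rho_G(B_G(u)\cup B_G(v))\le\rho_G(B_G(u)).$$
The intersection is thus tight for $u$, so $B_G(u)\subseteq B_G(v)$. Together with (a), this shows $W\subseteq B_G(v)$.

*Second inclusion.* For any set $X$ containing $u\in Q$, submodularity and (b) give $\rho_H(X\cup N(u))\le\rho_H(X)$. Start from $N(v)$ and add the sets $N(u)$ in the order of a search of $\Gamma$. We obtain $\rho_H(W)\le\rho_H(N(v))$. An edge missing from $H$ with head in $W$ has its head in $W\cap Q$, and so by (b) has its tail in $W$. Thus $\rho_G(W)=\rho_H(W)$. Hence $W$ is tight for $v$ in $G$, and $B_G(v)\subseteq W$.

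Now take $Q_1,\dots,Q_r$ to be the strongly connected components of $\Gamma$ in reverse topological order. They are found in $O(|Q|^2)$ time, and the claim gives the required property. ∎

### 3.4 Computing a Sparse $(\lambda,k)$-FT-BFP

The algorithm handles the groups in order. When it reaches $Q_j$, every other vertex of $C_j$ already has small in-degree.

**Algorithm 1:** $\mathrm{Prune}(G,b,Q,i)$

1. Compute $H$ and the flows $\phi_v$ by Lemma 9. If $i=0$, return $H$.
2. Compute $Q_1,\dots,Q_r$ by Lemma 10, and set $G_0=G$.
3. For $j=1,\dots,r$:
   - (a) Let $K$ consist of $H$ and the edges of $G_{j-1}$ with heads in $Q_1\cup\dots\cup Q_j$.
   - (b) Pick any $v\in Q_j$. Let $B$ be the set of vertices that reach $Q_j$ in the residual graph of $\phi_v$ in $K$.
   - (c) Let $b_B$ be the supply induced on $B$ in $G_{j-1}$.
   - (d) Obtain $G_j$ from $G_{j-1}$ by replacing $G_{j-1}[B]$ with $\mathrm{Prune}(G_{j-1}[B],\,2b_B,\,Q_j,\,i-1)$.
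4. Return $G_r$.

**Lemma 11.** *Let $(G,b,Q)$ be an instance with $2^i|b|\le D$. Then $\mathrm{Prune}(G,b,Q,i)$ returns an $i$-preserver of $(G,b)$. It deletes only edges with heads in $Q$, and in its output $b(v)+\deg(v)\le2^i|b|$ for all $v\in Q$.*

*Proof.* We use induction on $i$. The case $i=0$ is Lemma 9. For $i\ge1$, we show by induction on $j$ that $G_j$ is an $i$-preserver of $(G,b)$ in which the degree bound holds on $Q_1\cup\dots\cup Q_j$.

Consider iteration $j$. Let $f=\rho_G(C_j)$, which is the max-flow value to every vertex of $Q_j$. Since $H\subseteq K\subseteq G$, the flow $\phi_v$ is maximum in $K$, and $C_j$ is tight for $v$ in $K$. By Property 4, $Q_j\subseteq B\subseteq C_j$, and $B$ is also tight for $v$ in $K$.

The set $B$ contains no vertex of a later group, so every edge of $G_{j-1}$ entering $B$ belongs to $K$. Thus $\rho_{G_{j-1}}(B)\le f$. Since $G_{j-1}$ preserves flow values, $B$ is tight in $G_{j-1}$ for every vertex of $Q_j$. By Lemma 8, it is rigid for each of them.

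We have $|b_B|=f\le|b|$, and every vertex of $B\setminus Q_j$ has in-degree at most $D$. So the induction hypothesis applies to the recursive call. By Lemma 7, $G_j$ is an $i$-preserver of $(G_{j-1},b)$, and hence of $(G,b)$. Finally, for $x\in Q_j$,
$$b(x)+\deg_{G_j}(x)=b_B(x)+\deg_{G_j[B]}(x)\le2^{i-1}\cdot2|b_B|\le2^i|b|.\qquad∎$$

*Proof of Theorem 2.* Build the multiplicity arrays in $O(m+n^2)$ time and call $\mathrm{Prune}(G,\lambda\mathbf 1_s,V,k)$. By Lemma 11, the output is a $(\lambda,k)$-FT-BFP with in-degrees at most $D$.

A call at recursion depth $d$ has $|b|\le\lambda2^d$, so its Steps 1 and 2 take $O(\lambda2^dDn|Q|)$ time. In iteration $j$, every vertex outside $Q_j$ has in-degree at most $2D$ in $K$. The in-edges of each vertex of $Q_j$ are read from one array of length $n$. So finding $B$, building the recursive instance and recording its output take $O(Dn+n|Q_j|)$ time.

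The call therefore costs $O(\lambda2^dDn|Q|)$, excluding recursion. The sets $Q$ of the calls at any one depth partition $V$. The total time is
$$O(m+n^2)+\sum_{d=0}^{k}O(\lambda2^dDn^2)=O(m+D^2n^2).\qquad∎$$

## 4 Upper Bound for Capacitated Edge and Vertex Failures

We now prove Theorem 3. Lowering capacities to $\lambda$ does not change flow values up to $\lambda$, so assume $U\le\lambda$. Replace each edge of capacity $c$ by a *bundle* of $c$ parallel unit edges. A failure removes a whole bundle.

In a minimal preserver, every in-edge of a vertex has a cut certifying that it is needed. We bound the number of these cuts by removing them one at a time.

### 4.1 Systems of Cuts

Let $H$ be a graph whose edges are partitioned into bundles of at most $U$ parallel edges. Let $s^*$ be a vertex with at most $\lambda$ out-edges.

**Definition 12.** A *system* in $H$ is a finite family of *members* $(A_i,F_i,M_i)$ with the following properties.

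1. We have $s^*\in A_i$, and $F_i$ is a set of bundles leaving $A_i$. The set $S_i$ of all other edges leaving $A_i$ is linked in $(H,\lambda\mathbf 1_{s^*},A_i)$.
2. The sets $M_i\subseteq S_i$ are pairwise disjoint, and the heads of their edges lie outside $\bigcup_jA_j$.
3. There is a member $0$ with $A_0=\{s^*\}$ and $F_0=\emptyset$.

We call the edges of $M_i$ the *marks* of member $i$. Note that $|M_0|\le\lambda$.

**Lemma 13.** *Any member $j\ne0$ can be removed, and some bundles deleted from $H$ and from the sets $F_i$, so that the result is a system and the following hold.*

- *The other members keep their marks.*
- *Each mark of $j$ is either replaced by a new mark of another member, or is lost.*
- *The lost marks can be assigned to the deleted bundles, at most $U$ to each.*
- *Every deleted bundle belonged to $F_i$ for some $i\ne j$.*

*Proof.* Let $L=\bigcup_{i\ne j}A_i$. For $e\in M_j$, take its linking path followed by $e$. This path starts in $L$ and ends outside $L$. Let $g(e)$ be its last edge with tail in $L$. The head of $g(e)$ is outside $L$.

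The edges $g(e)$ are distinct because the paths are edge-disjoint. None is a mark of another member, since either $g(e)=e$ or the head of $g(e)$ is in $A_j$.

If $g(e)\in S_i$ for some $i\ne j$, add $g(e)$ to one such $M_i$. Otherwise, let $w$ be the bundle of $g(e)$. Declare $e$ lost, assign it to $w$, and delete $w$.

In the second case, $w\in F_i$ for every $i\neq j$ such that $A_i$ contains the tail of $w$, and there is at least one such $i$. So $w$ is disjoint from every remaining $S_i$, and in particular from all old and new marks. Its head is outside $L$, so it lies on no remaining linking path. The result is therefore a system. Since the edges $g(e)$ are distinct, at most $U$ marks are assigned to $w$. ∎

Define the *potential* of a system by
$$\Phi=\sum_i|M_i|\,2^{-|F_i|}.$$
Call a system *$(k,\ell)$-bounded* if $|F_i|\le k$ for all $i$, and $|M_i|\ge U/2^{\ell+1}$ whenever $F_i\ne\emptyset$. The operation of Lemma 13 preserves this property.

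**Lemma 14.** *For $k\ge1$ and $\ell\ge0$, every $(k,\ell)$-bounded system has $\Phi\le\lambda\binom{k-1+\ell}{\ell}$.*

*Proof.* Let $\kappa$ be the largest value of $|F_i|$. Among the members $j\ne0$ with $|F_j|=\kappa$, choose one with the fewest marks. We claim that removing $j$ by Lemma 13 does not decrease $\Phi$, provided that
$$\kappa\le1\quad\text{or}\quad\min\{|M_j|,U\}\le U/2^{\ell}.\tag{2}$$

A replaced mark contributed $2^{-\kappa}$, and its replacement contributes at least as much. So it suffices to pay $2^{-\kappa}$ for each lost mark. If no bundle is deleted, no mark is lost. Otherwise there are two cases.

*Case 1. Some deleted bundle belonged to $F_i$, where $i\neq j$ and $|F_i|=\kappa$.* The term of $i$ grows by at least $|M_i|2^{-\kappa}\ge|M_j|2^{-\kappa}$. This pays for all lost marks. When $\kappa=1$, this case always applies.

*Case 2. Otherwise.* Each deleted bundle belonged to some $F_i$ with $1\le|F_i|\le\kappa-1$. Its deletion raises the term of $i$ by at least
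$$|M_i|\,2^{-(\kappa-1)}\ge(U/2^{\ell})\,2^{-\kappa}.$$
At most $\min\{|M_j|,U\}$ lost marks are assigned to this bundle, so by (2) they are paid for. This proves the claim.

We now use induction on $k+\ell$. If $k=1$ or $\ell=0$, then (2) always holds. We can remove all members except $0$ without decreasing $\Phi$, and the final potential is $|M_0|\le\lambda$.

Let $k\ge2$ and $\ell\ge1$. Apply the claim as long as some member has $|F_j|=k$ and $|M_j|\le U/2^\ell$. Then split the remaining members into two families. Those with $|F_i|=k$, together with a copy of member $0$ without marks, form a $(k,\ell-1)$-bounded system. The others form a $(k-1,\ell)$-bounded system. Hence
$$\Phi\le\lambda\binom{k-2+\ell}{\ell-1}+\lambda\binom{k-2+\ell}{\ell}=\lambda\binom{k-1+\ell}{\ell}.\qquad∎$$

### 4.2 Size of a Minimal Preserver

*Proof of Theorem 3.* Let $b=\lambda\mathbf 1_s$. Scan the unit edges once. Delete an edge if the remaining graph still has the same flow values from $b$ as $G$ under every failure of at most $k$ bundles. Testing all failure sets takes the stated time. Let $H$ be the result. No further edge can be deleted from $H$.

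Fix a vertex $t$ and an edge $e$ of $H$ entering $t$. For some set $F$ of at most $k$ bundles, $(H\setminus F)-e$ is not a $0$-preserver of $(H\setminus F,b)$. Lemma 6 gives a set $A_e$ such that $e$ leaves $A_e$ and $\delta_{H\setminus F}(A_e)$ is linked in $(H\setminus F,b,A_e)$. In particular, $s\in A_e$ and $t\notin A_e$. Let $F_e$ consist of the bundles of $F$ that leave $A_e$.

Add a new vertex $s^*$ with $\lambda$ edges to $s$, each forming its own bundle. The triples $(A_e\cup\{s^*\},F_e,\{e\})$ over all in-edges $e$ of $t$, together with a member $0$ without marks, form a system. It is $(k,\ell)$-bounded because $1\ge U/2^{\ell+1}$. By Lemma 14,
$$2^{-k}\deg_H(t)\le\Phi\le\lambda\binom{k-1+\ell}{\ell}.$$

Finally, keep every original edge whose bundle meets $H$, at its full capacity. Under any failure set, the flow values of this subgraph lie between those of $H$ and $G$. So it is a $(\lambda,k)$-FT-BFP with the claimed in-degrees.

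For vertex failures, split each $v\ne s$ into $v^-$ and $v^+$. The in-edges of $v$ enter $v^-$, its out-edges leave $v^+$, and an edge $(v^-,v^+)$ of capacity $\lambda$ joins them. Up to $\lambda$, flow values to $t$ become flow values to $t^-$, and the failure of $v$ becomes the failure of $(v^-,v^+)$. Apply the edge version with $U=\lambda$, restore all edges $(v^-,v^+)$, and contract them. The in-degree of $v$ is then that of $v^-$. ∎

## 5 Applications

### 5.1 Fault-Tolerant All-Pairs $\lambda$-Reachability Oracle

The oracle of Bansal et al. [2] stores one FT-BFP for each source, so their algorithm builds it in $O(\lambda2^kmn^2)$ time. We can instead build the multiplicity arrays once and run Algorithm 1 from every source. A query is answered by at most $\lambda$ augmentations in the stored subgraph.

**Corollary 15.** *For constants $\lambda,k\ge1$, a directed graph can be preprocessed in deterministic $O(m+n^3)$ time into a data structure of size $O(n^2)$. Given vertices $x\ne y$ and a set $F$ of at most $k$ edges, it reports $\min\{\lambda,\text{max-flow}(x,y,G\setminus F)\}$ in $O(n)$ time.*

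### 5.2 Fault-Tolerant Certificates for Edge Connectivity

A directed graph is $j$-edge-connected if and only if a fixed vertex has flow at least $j$ to and from every other vertex. Taking the union of FT-BFPs of $G$ and of its reverse therefore gives the following.

**Corollary 16.** *In deterministic $O(m+\lambda^24^kn^2)$ time, one can compute a subgraph $H$ with at most $\lambda2^{k+1}n$ edges that has the following property. For every $j\le\lambda$ and every set $F$ of at most $k$ edges, $H\setminus F$ is $j$-edge-connected if and only if $G\setminus F$ is.*
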